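\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\Hc}{{\rm H}_c}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\FG}{{\sf FG}}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-ups of 3-edge-connected graphs]
{Blow-ups of 3-edge-connected graphs and the forested graph complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Grego, V\'\i tek and Willwacher that, in every rank, the homology of the $3$-edge-connected forested graph complex with respect to the contraction differential is concentrated in excess~$0$.

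The proof is a study of the cone complex $B(K)$ of $3$-edge-connected blow-ups of a graph $K$. We show that the part of its compactly supported cohomology which is invariant under reversing the loops of $K$ lies in the top degree. The invariance condition cannot be dropped. It also follows that the moduli space of $3$-edge-connected metric graphs has rational local homology in the top degree only.
\end{abstract}

\maketitle

\section{Forested graphs and edge connectivity}

The rational homology of ${\rm Out}(F_n)$ is that of the moduli space of metric graphs of rank $n$, see \cite{CuV}. It is computed by the forested graph complex $\FG(n,0)$, see \cite{CoV,Ko}. This complex is generated by pairs $(G,F)$, where $G$ is a connected graph of rank $n$ with all valencies at least $3$, and $F\subseteq G$ is a forest whose edges are ordered up to sign. Its differential is a sum $d_u+d_c$, where $d_u$ removes an edge from $F$, and $d_c$ contracts one. The {\it excess} of $(G,F)$ is $\sum_v({\rm val}(v)-3)$.

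Computations with this complex rest on the fact that its $d_c$-homology is concentrated in excess $0$. This goes back to Kontsevich \cite{Ko}, and remains true for bridgeless graphs, see \cite{BW}, as well as Vogtmann's work \cite{Vo} on the local structure of the spine of Outer space. Grego, V\'\i tek and Willwacher \cite{GVW} used the smaller subcomplex $\FG^{3e}(n,0)$, spanned by $3$-edge-connected graphs, to find the top homology of ${\rm Out}(F_9)$. They conjectured that its $d_c$-homology is again concentrated in excess $0$, see \cite[Conjecture 8]{GVW}, and verified this by computer for $n\leq 7$.

Little was known about this for general $n$. Caporaso \cite{Ca} proved that the locus of $3$-edge-connected tropical curves is connected through codimension one. Br\"uck \cite{Br} studied the effect of adding the graphs which are not $3$-edge-connected to the boundary of Outer space.

In this paper we prove the conjecture for all $n$, see Theorem~\ref{thm:gvw}. The question is a local one: it concerns the space $B(K)$ of $3$-edge-connected blow-ups of the graph $K=G/F$. The natural guess, that $B(K)$ is a cone over a wedge of top-dimensional spheres, fails already for the rose with three petals. The correct statement, formulated in Section~\ref{sect:2}, takes the symmetries of the loops into account.

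In Section~\ref{sect:3} we analyze $B(K)$ by forgetting an edge. This expresses it through smaller graphs, at the price of creating a loop whose symmetry we may not use. Sections~\ref{sect:4} and~\ref{sect:5} deal with such a loop. There we write cohomology classes as words along the loop, and prove linear independence by removing the smallest subtrees from these words. The consequences are collected in Section~\ref{sect:6}.

\section{Spaces of blow-ups} \label{sect:2}

Coefficients are taken in a field $\kk$ of characteristic different from $2$. Graphs are finite and connected, may have loops and multiple edges, and have valencies at least~$3$. When deleting an edge creates a vertex of valency $2$, that vertex is suppressed. For a nonempty proper set $S$ of vertices, the set $\delta S$ of edges leaving $S$ is a {\it cut}, whose {\it sides} are $S$ and its complement. A cut is {\it small} if it has at most two edges. Thus a graph is $3$-edge-connected if it has no small cuts. We write $R_n$ for the rose with $n$ petals.

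\subsection{Decorated graphs} $\,$

\nin Let $K$ be a graph, some of whose vertices are declared {\it frozen}. A {\it blow-up} $G$ of $K$ is obtained by replacing every non-frozen vertex $v$ with a metric tree $T_v$, whose legs are infinite and are labeled by the half-edges at $v$. The bounded edges of these trees are called {\it new}, and the edges of $K$ are called {\it old}. The blow-ups form a cone complex $X(K)$, which is a product of moduli spaces of trees. Its dimension is
\[d(K):=\sum_{v\text{ not frozen}}({\rm val}(v)-3).\]
A cut of $G$ persists in all further blow-ups of $G$, and we regard it as the same cut. Having a given cut is therefore an open condition.

By a {\it loop} we mean a loop of $K$ at a non-frozen vertex, and we keep this name in blow-ups. The two legs of a loop $h$ are denoted $h$ and $\bar h$. The {\it flip} of $h$ is the involution of $X(K)$ which exchanges them.

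\begin{df}
Let $h$ be a loop at $v$. A {\bf bubble} of $h$ is a $2$-edge cut, one side of which is a subtree of $T_v$ left only by $h$, $\bar h$, and the two edges of the cut. The bubble is {\bf inner} if both edges of the cut are new.
\end{df}

A blow-up contains at most one bubble of a given loop.

\begin{df}
A {\bf decorated graph} is a graph $K$ in which at most one loop $\ell$ is called {\bf strict}, at most one other loop $x$ is called {\bf exempt}, and all remaining loops are called {\bf ordinary}. A small cut of a blow-up is {\bf forbidden}, unless it is an inner bubble of $x$. We let $B(K)\subseteq X(K)$ be the closed subcomplex of blow-ups without forbidden cuts, and we let $\Gamma=\Gamma(K)$ be the group generated by the flips of the ordinary loops.
\end{df}

A locally closed union of cells $V\subseteq X(K)$ is called {\it concentrated} if, for $j<d(K)$, the space $\Hc^j(V)$ has no nonzero invariants under the stabilizer of $V$ in $\Gamma$. We use the same word for $\Gamma$-equivariant cellular sheaves. Our main result is the following.

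\begin{thm} \label{thm:main}
For every decorated graph $K$, the space $B(K)$ is concentrated.
\end{thm}

The proof is by induction on $d(K)$. Until the end of Section~\ref{sect:5} we assume the theorem for all decorated graphs with a smaller value of $d$. We may also assume that $d(K)>0$ and that $K$ is $3$-edge-connected, since otherwise there is nothing to prove.

\subsection{Cuts and stratifications} $\,$

\nin Each of our stratifications carries an invariant numerical weight, which strictly increases whenever a further blow-up leaves its stratum. For strata indexed by a side $S$ of a cut, the weight is $\pm\sum_{u\in S}({\rm val}(u)-2)$. The weight filters the cellular cochain complex. Hence, if all strata are concentrated, then so is their union, and its invariant top cohomology is filtered by that of the strata.

The strata will be products. We write $V\approx V_1\times\dots\times V_r$ to suppress a Euclidean factor, such as the one recording the lengths of the edges in a cut. By the K\"unneth formula, $V$ is concentrated if the $V_i$ are, provided that the ordinary loops of the factors are ordinary loops for $V$.

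\begin{lm} \label{lm:cuts}
Let $G$ be a blow-up.

\nin (1) Assume $|\delta S|=3$. If $G$ has a forbidden cut, then it has one with a side contained in $S$ or in the complement of $S$.

\nin (2) Assume that $G$ has no forbidden cuts, and that $p$ and $q$ are adjacent vertices. Then the sets $S$ with $q\in S$, $p\notin S$, and $|\delta S|=3$, are totally ordered by inclusion.
\end{lm}

\pr Of two different small cuts, at least one is forbidden. If a small cut $\delta S'$ splits both $S$ and its complement, then submodularity shows that one of $\delta(S\cap S')$, $\delta(S\cup S')$, and one of $\delta(S\sm S')$, $\delta(S'\sm S)$, is small. This proves (1). If $S$ and $S'$ are incomparable sets as in (2), then the edge $pq$ gives $|\delta(S\sm S')|+|\delta(S'\sm S)|\leq 3+3-2$. So there is a bridge, or there are two small cuts. \qed

\vspace{5pt}

Given a side $P$ of a cut, we write $G/P$ for the result of contracting $P$ to a frozen vertex. If the cut has two edges, we can also {\it close up} $P$: we discard the other side, and join the two edges of the cut into one old edge $f$. We denote the result by $\widehat P$. In both constructions the edges of the cut become old, so for a fixed cut the results are blow-ups of fixed graphs. If $f$ is a loop, we declare it strict.

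A $2$-edge cut is the only small cut of $G$ if and only if both closed-up sides are $3$-edge-connected. Note that $B(R_2)$ is a line. Hence the set of blow-ups whose only small cut is a given bubble of $h$, lying on a new edge or on an edge which is not a loop, is $\approx B(K')$. Here $K'$ is obtained by erasing the bubble, and has no new loops. We call such a set a {\it bubble stratum}. By induction, bubble strata are concentrated.

\subsection{Forgetting an edge} \label{ss:forget} $\,$

\nin The fiber of the map which forgets a leg of a tree is the remaining tree $T$, see \cite{Mi}; the corresponding description for marked points on metric graphs is used in \cite{Kz}. If a tree has a nonempty set of legs $N$, then $\Hc^0(T)=0$, and
\[\Hc^1(T)=\kk^N/\langle\Sigma_N\rangle,\qquad \Sigma_N:=\sum_{a\in N}a,\]
where $a$ stands for the class of the open leg. The same holds for closed subtrees which contain a leg. These identifications are constant in families. For an ordinary loop $h$ with legs in $N$ we set $\delta_h:=h-\bar h$. The span $D$ of the $\delta_h$ has them as a basis, and $\Gamma$ acts trivially on $\Hc^1(T)/D$.

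A space whose fibers have compactly supported cohomology in the top degree only is concentrated if and only if the sheaf of these cohomology groups is. The constant sheaf $\kk\delta_h$ on a set $V$ is concentrated as soon as $V$ is concentrated for a decoration in which $h$ is not ordinary.

Assume now that $K$ has no exempt loop, and let $e$ be an old edge with an end at a non-frozen vertex $v$. For a blow-up $G$, let $q\in T_v$ and $p$ be the ends of $e$, and let $G^-$ be obtained by deleting $e$. Then $G\in B(K)$ if and only if
\begin{itemize}
\item $G^-$ has no bridges;
\item $p$ and $q$ are not interior points of the same edge of $G^-$;
\item every $2$-edge cut of $G^-$ separates $p$ from $q$, and neither point is interior to an edge of the cut.
\end{itemize}
By Lemma~\ref{lm:cuts}(2), the sides of these cuts which contain $q$ are totally ordered. Fix one such side $P$. By Lemma~\ref{lm:cuts}(1), the condition $G\in B(K)$ splits into two independent ones:
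\begin{equation} \label{eq:split}
\begin{array}{l}
G/P\text{ is $3$-edge-connected;}\\
\widehat P\text{, with an edge added from the middle of $f$ to $q$, is $3$-edge-connected.}
\end{array}
\end{equation}
If $P$ is the smallest side, then the second condition says that $\widehat P$ is $3$-edge-connected, and that $q$ ranges over a tree of $\widehat P$ with the legs of $f$ removed. At least one leg of this tree remains.

\section{Graphs all of whose loops are ordinary} \label{sect:3}

\subsection{Graphs without loops} $\,$

\begin{prop} \label{prop:noloop}
If $K$ has no loops, then $B(K)$ is concentrated.
\end{prop}

\pr Choose a non-frozen vertex $v$ of valency at least $4$, and an edge $e$ from $v$ to a vertex $w$. Those $G$ for which $G^-$ has a $2$-edge cut are stratified by the smallest side $P$ containing $q$. The graphs in \eqref{eq:split} have no loops, except possibly $f$. So these strata are concentrated by induction.

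The remaining blow-ups fiber over $B(K^-)$, where $K^-$ has at most one loop, which we declare strict. If $w$ is frozen or trivalent, then the fiber is $T_v$ with at most two fixed legs removed. Otherwise, it is $T_v\times T_w$ with an open square $a\times\bar a$ removed for each edge of $K^-$ with legs $a$ at $v$ and $\bar a$ at $w$. The classes $a\otimes\bar a$ are linearly independent in $\Hc^1(T_v)\otimes\Hc^1(T_w)$. Indeed, a nontrivial relation $\sum c_a\, a\otimes\bar a=0$ would involve all legs at $v$, and would force all $c_a\bar a$ to be equal, whereas any two legs at $w$ are independent.

In all cases the cohomology of the fiber is constant and lies in the top degree, and we conclude by induction. \qed

\subsection{Forgetting a loop} $\,$

\nin Assume that all loops of $K$ are ordinary, and let $e$ be a loop at $v$. If $v$ has valency $4$, then $K=R_2$, and we are done. So we assume that $v$ remains a vertex of $K^-$. We set $T:=T_v\subseteq G^-$ and $E:=\Hc^1(T)\supseteq D$.

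Since it has no bridges, a point of $B(K)$ is given by $G^-$ and $(q,p)\in T\times T$. Let $V$ be a closed subcomplex of this family of products, invariant under the flip of $e$. We let $\cf_V$ be the sheaf on $X(K^-)$ formed by the flip-invariant parts of $\Hc^2$ of the fibers of $V$. It is a quotient of the constant sheaf $\Lambda^2E$. For $V=B(K)$ we write $\cf$, and there are two kinds of nonempty fibers.

\vspace{5pt}

\nin {\bf Case 1.} The graph $G^-$ is $3$-edge-connected. We remove from $T\times T$ the pairs interior to the same edge. An open interval contributes nothing to the invariants, and a loop $h$ contributes $h\wedge\bar h=\frac12\delta_h\wedge(h+\bar h)$. These classes are nonzero and belong to different characters of $\Gamma(K^-)$. So the stalk is
\[Q:=\Lambda^2E/\langle h\wedge\bar h\rangle=\bigoplus_{|I|\leq2}Q_I.\]
Here $I$ is a set of loops at $v$, and $Q_I$ is the part on which exactly the flips of the loops in $I$ act by $-1$. The space $\Lambda^2D$ maps isomorphically onto the sum of the $Q_I$ with $|I|=2$.

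\vspace{5pt}

\nin {\bf Case 2.} The $2$-edge cuts of $G^-$ form a chain, with extreme sides $P$ and $P'$. The fiber consists of two copies of $T_P\times T_{P'}$, where $T_P$ is the part of $T$ in the subgraph spanned by $P$. The stalk is $E_P\otimes E_{P'}$, where $E_P:=\Hc^1(T_P)$.

\vspace{5pt}

In both cases the invariant cohomology of the fiber vanishes below degree $2$, so $\Hc^{j}(B(K))^{\Gamma}=\Hc^{j-2}(X(K^-);\cf)^{\Gamma(K^-)}$.

\begin{lm} \label{lm:dd}
Let $\cf'\subseteq\cf$ be the image of $\Lambda^2D$. Then $\cf/\cf'$ is concentrated.
\end{lm}

\pr Over $B(K^-)$ the quotient is the sum of the constant sheaves $Q_I$ with $|I|\leq 1$, and we use induction, declaring the loop in $I$ strict.

Over the locus of Case 2, pass to the double cover on which $P$ and $P'$ are ordered. Let $\bar E_P$ be the quotient of $E_P$ by the image of $D$. Each $\delta_h$ restricts to zero on at least one of $T_P$ and $T_{P'}$, so we have an exact sequence
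\[0\to\cf/\cf'\to(\bar E_P\otimes E_{P'})\oplus(E_P\otimes\bar E_{P'})\to\bar E_P\otimes\bar E_{P'}\to0.\]
It suffices to see that the last two terms are concentrated.

For $\bar E_P\otimes E_{P'}$, stratify by $P$. By \eqref{eq:split}, the cohomology of a stratum is, up to a shift, the tensor product of $\bar E_P$ with the cohomology of the spaces of $3$-edge-connected graphs $\widehat P$ and $G/P$; the position of $p$ in $G/P$ accounts for the factor $E_{P'}$. The flips of the ordinary loops of these graphs act trivially on $\bar E_P$, so induction applies. The other summand is symmetric.

For $\bar E_P\otimes\bar E_{P'}$, stratify by both $P$ and $P'$. The sheaf is constant on each stratum, and the stratum is a product of three spaces of $3$-edge-connected graphs: $\widehat P$, $\widehat{P'}$, and $(G/P)/P'$. Each has at most one strict loop. \qed

\subsection{Cuts around two loops} $\,$

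\nin Let $g$ and $h$ be loops at $v$, and let $N'|N''$ be a partition of the other legs at $v$ into two parts, each of size at least $2$. Let $U(g,h;N'|N'')$ be the set of blow-ups which have two new edges splitting off $N'$ and $N''$, and in which these two edges form the only small cut. This set is $\approx B(R_3)\times B(K')$, where $K'$ has no new loops. By induction, it is concentrated.

\begin{lm} \label{lm:plus}
The union $B^+$ of $B(K)$ with all sets $U(e,h;N'|N'')$ is concentrated.
\end{lm}

\pr Consider first those $G\in B^+$ for which $G^-$ has a $2$-edge cut which is not an inner bubble. They lie in $B(K)$. Stratify them by the smallest side $P\ni q$ of such a cut; we shall not need the flip of $e$ here. The second condition in \eqref{eq:split} now says that either $\widehat P$ is $3$-edge-connected and $q\notin f$, or the only small cut of $\widehat P$ is an inner bubble of an ordinary loop $h$, and $q$ lies in that bubble. In the latter case $q$ ranges over a line, and $\Hc^1$ of this line is the quotient $\kk\delta_h$.

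Decompose the sheaf of these groups under the flips. The invariant part is constant on the $3$-edge-connected locus. The part $\kk\delta_h$ is constant on the space $B$ for the decoration in which $h$ is exempt. Both are concentrated by induction.

For the remaining $G$, all small cuts of $G^-$ are inner bubbles. If there is just one, belonging to a loop $h$ at $v$, then we remove from the fiber of Case 1 the pairs with both points outside of the bubble. The complement of the bubble in $T$ is open, and its $\Hc^1$ is the subspace of $E$ fixed by the flip of $h$. So the invariant cohomology of the fiber is $\bigoplus_{I\ni h}Q_I$, in degree $2$. If there are two bubbles, of loops $h$ and $h'$ at $v$, then Case 2 gives $Q_{\{h,h'\}}$. With any other bubbles the fiber is empty.

The sheaf is thus the sum of the constant sheaves $Q_I$ on the sets $B^I\subseteq X(K^-)$ of blow-ups whose small cuts are inner bubbles of loops in $I$. For $|I|\leq1$ we use induction, with the loop in $I$ exempt. For $I=\{h,h'\}$, the part of $B^I$ without a bubble of $h$ is $B(K^-)$, with $h$ strict and $h'$ exempt. Erasing the bubble of $h$ stratifies the other part by sets $\approx B(K')$, with $h'$ exempt if it remains a loop. All of these are concentrated. \qed

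\begin{lm} \label{lm:pair}
For every $U=U(g,h;N'|N'')$, the connecting homomorphism $\Hc^{d(K)-1}(B(K))^\Gamma\to\Hc^{d(K)}(U)$ vanishes.
\end{lm}

\pr Let $V$ be the union of $B(K)$ with all sets $U(g,h;\cdot)$. We forget a loop $e$ at $v$, to be chosen below. By Lemma~\ref{lm:dd}, a given class is represented by a cellular cochain on $X(K^-)$ with values in $\Lambda^2D$. Its coboundary $\omega$ has values in $\Lambda^2D$ and vanishes in $\cf$. The image of $\omega$ in $\cf_V$ represents the images of our class under the connecting homomorphisms. We examine $\omega$ one cell at a time.

\vspace{5pt}

\nin {\bf Case 1.} Some leg in $N'\cup N''$ does not belong to a loop joining $N'$ to $N''$. Take $e=g$. On a cell below $U$ write $\omega=\omega_0+\delta_h\wedge y$, where $\omega_0$ and $y$ do not involve $\delta_h$. As in the preceding proof, $\omega_0$ vanishes in $\cf_V$. The stalk of $\cf$ is
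\[\kk\delta_h\otimes\big(\kk^{N'}/\langle\Sigma_{N'}\rangle\oplus\kk^{N''}/\langle\Sigma_{N''}\rangle\big).\]
Hence $y$, which is a combination of the vectors $\delta_j$, equals $a\Sigma_{N'}+b\Sigma_{N''}$. Our assumption forces $a=b=0$.

\vspace{5pt}

\nin {\bf Case 2.} The graph $K$ is a rose, and all loops other than $g$ and $h$ join $N'$ to $N''$. Let $e$ be one of them. If $|N'|=2$, then $U$ lies over $B(K^-)$. There $\Lambda^2D$ injects into $\cf$, so $\omega=0$.

Assume $|N'|\geq3$, and let $N_1|N_2$ be obtained by deleting the legs of $e$. Consider the cells of $X(K^-)$ which have the cut determined by $N_1|N_2$, with the side $P$ containing $g$ and $h$ closing up to a $3$-edge-connected graph. Let $T_1$ and $T_2$ be the two components of $T\sm T_P$; then $\Hc^1(T_i)=\kk^{N_i}$. Write
\[\omega=\omega_0+\delta_g\wedge y_g+\delta_h\wedge y_h,\]
where $\omega_0$ involves only the vectors $\delta_j=j-\bar j$ with $j\in N_1$.

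The last two terms vanish in $\cf_V$. Indeed, a point of $V$ with an end of $e$ on a leg of $g$ or $h$ lies in $B(K)$, and has the other end in the opposite extreme side $P'$. If there are such points, then these terms depend only on the restrictions of $y_g$ and $y_h$ to $T_{P'}$. These restrictions are zero, because $\omega$ vanishes in $E_P\otimes E_{P'}$, and $\delta_g$, $\delta_h$ are independent in $E_P$.

The set $U$ consists of positions in $T_1\times T_2$. The positions in $T_1\times T_1$ form another set $U'$, to which Case 1 applies. The sheaves of $U'$ and $U$ are quotients of $\Lambda^2\kk^{N_1}$ and $\kk^{N_1}\otimes\kk^{N_2}$. The component of $\omega_0$ in the second space is obtained from its component in the first by the map
\[\tau(i\wedge j)=j\otimes\bar\imath-i\otimes\bar\jmath.\]
It remains to see that $\tau$ descends to a map of the two sheaves, for then the class on $U$ is the image of the vanishing class on $U'$.

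Close up the complement of $P$. We get two trees joined along all their legs. A small cut of this graph consists of an edge of $T_1$ and the edge of $T_2$ with the same split. An open side of such a cut, including the interiors of the cut edges, meets the trees in sets $O_1$ and $O_2$, and $j\mapsto\bar\jmath$ identifies the images of $\Hc^1(O_1)$ and $\Hc^1(O_2)$. The kernel of the first quotient map is spanned by the images of the spaces $\Lambda^2\Hc^1(O_1)$. The map $\tau$ sends these into the images of $\Hc^1(O_1)\otimes\Hc^1(O_2)$, which lie in the kernel of the second. \qed

\begin{prop} \label{prop:ord}
If all loops of $K$ are ordinary, then $B(K)$ is concentrated.
\end{prop}

\pr By Proposition~\ref{prop:noloop} we may assume that there is a loop. Both $B^+$ and $B^+\sm B(K)$ are concentrated. Hence $\Hc^j(B(K))^\Gamma$ vanishes for $j<d(K)-1$, and injects into $\Hc^{d(K)}(B^+\sm B(K))$ for $j=d(K)-1$. By Lemma~\ref{lm:pair} this injection is zero. \qed

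\section{A normal form along the strict loop} \label{sect:4}

In this section and the next, $K$ has a strict loop $\ell$ at a vertex $v$. It may or may not have an exempt loop $x$.

\subsection{Branches and windows} $\,$

\nin The half-edges at $v$ other than $\ell$ and $\bar\ell$ are called {\it letters}. The letters in one component of the topological space $K\sm\{v\}$ form a {\it lobe}, and a nonempty union of lobes is called {\it saturated}. For a saturated set $M$, let $K_M$ be the union of $\ell$ with the components corresponding to $M$.

Let $A\subset M$ be nonempty, not saturated, and disjoint from $\{x,\bar x\}$. We define a graph $K_M^A$ as follows. Subdivide $\ell$ by a frozen vertex $\infty$, move the letters of $A$ to a new vertex, and join that vertex to $\infty$ by an old edge $e$. If $A$ is a single letter, move it directly to $\infty$, and let $e$ be its edge. When that letter belongs to a loop, we denote the remaining letter by $e$ as well.

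The graphs $K_M$ are called {\it looped hosts}, and the graphs $K_M^{A'}$ are called {\it unlooped hosts}. The saturated sets of a host are those contained in $M$ and disjoint from $A'$. If $A$ is as above and lies in a saturated set of a host $L$, then the same construction, with the same vertex $\infty$, gives the {\it anchored graph} $L^A$. Thus $K_M^A$ occurs in two roles. All these graphs, except for $K$ itself, have $d<d(K)$.

In a blow-up of any of them, $\ell$ and the path in $T_v$ from $\ell$ to $\bar\ell$ form a cycle $Z$. The subtrees of $T_v$ hanging off that path are the {\it branches}, and we identify a branch with its set of letters. Let $W(L)$ and $W(L^A)$ be the spaces of blow-ups which have no forbidden cut disjoint from $Z$.

\begin{lm} \label{lm:thick}
The spaces $W(L)$ and $W(L^A)$ are concentrated. So are their strata, obtained by fixing the partition of the letters into branches.
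\end{lm}

\pr The positions of the branches along $Z$ are arbitrary, and the condition only concerns $G/Z$. This is a blow-up of a graph with smaller $d$ and without a strict loop. It ranges over the $3$-edge-connected blow-ups, together with some bubble strata of $x$. We apply induction, declaring $x$ strict. \qed

\vspace{5pt}

A {\it run} consists of all branches attached between two given edges of the path from $\ell$ to $\bar\ell$. It is {\it at an end} if one of these edges is the leg $\ell$ or $\bar\ell$. A run is {\it saturated} if its letters form a saturated set $M$. In $L^A$ we also count as saturated the runs whose letters form $M\sm A$, with $M\supset A$ saturated; these are called {\it anchored}. Saturated runs correspond to $2$-edge cuts contained in $Z$, where in $L^A$ we first delete $e$.

\begin{df}
A {\bf window} is a saturated run, other than
\begin{itemize}
\item the run of all branches;
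\item the run with the single branch $\{e\}$;
\item a run, not at an end, whose branches are among $\{x\}$, $\{\bar x\}$, $\{e\}$.
\end{itemize}
\end{df}

For a looped host, let $W^\circ(L)$ and $W^\circ(L^A)$ be the closed subsets of $W$ where no unanchored window is at an end. Then no window at all is at an end, since the complement of an anchored one would be unanchored. For an unlooped host, set $W^\circ:=W$; here the run of all branches is not saturated. In either case, the union of a window with an overlapping or adjacent saturated run is a window. So the maximal windows are disjoint and not adjacent.

Stratify $W^\circ$ by the maximal windows, recording their bounding edges, with the number of letters in windows as the weight. If the windows correspond to $M_1,\dots,M_p$, then the stratum is
\begin{equation} \label{eq:strata}
\approx Y\times W_1\times\dots\times W_p.
\end{equation}
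Here $W_i=W(K_{M_i})$, or $W_i=W(K_{M_i}^A)$ for an anchored window. There is one exception. If $M_i\sm A=\{x,\bar x,e\}$, and the window is not at an end, then $W_i$ is the open subset where these letters are not three separate branches. By Lemma~\ref{lm:thick}, this subset is concentrated, and its top cohomology injects into that of $W(K_{M_i}^A)$.

The {\it outer factor} $Y$ is a closed subcomplex of $X(L')$. To get $L'$, we replace each maximal window, together with its two bounding edges, by one old edge. Its lobes are deleted, and so is $e$ if the window is anchored.

\subsection{The outer factors} $\,$

\begin{lm} \label{lm:outer}
The outer factor $Y$ is concentrated if $L$ is unlooped, or if $p\geq1$. For an anchored graph $L^A$ with $L$ looped and $p=0$, it is concentrated once the flip of $\ell$ is added to $\Gamma$.
\end{lm}

\pr If $L'$ does not contain the edge $e$ of an anchored graph, then the maximality of the windows says that $Y=B(L')$, and we use induction.

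Otherwise, let $w$ be the end of $e$ in $L'$ other than $\infty$, and let $q$ be the corresponding point of a blow-up $G$. Call the edges which replace the windows {\it marked}; if $L$ is looped, mark $\ell$ as well. With $G^-$ obtained by deleting $e$, the definition of windows shows that $G\in Y$ if and only if
\begin{enumerate}
\item[(a)] $G$ has no forbidden cut disjoint from $Z$;
\item[(b)] $G^-$ has no forbidden cut contained in $Z$;
\item[(c)] $q$ is not interior to a marked edge of $G^-$, nor to the edge $x$ when $G^-$ has a bubble of $x$ on $Z$.
\end{enumerate}
The edge $\ell$ becomes a loop of $L'^-$ only in the last case of the lemma, and there we regard it as ordinary.

\vspace{5pt}

\nin {\bf Case 1.} The graph $G^-$ has a forbidden cut. By (a) and (b), $G$ has a vertex set $S\ni q$, disjoint from $Z$, with $|\delta S|=3$, which gives that cut. By Lemma~\ref{lm:cuts}(2), applied to $G/Z$, there is a largest set $S\ni q$ which is disjoint from $Z$ and has $|\delta S|=3$. It also gives a forbidden cut of $G^-$, and we stratify by it. The set $S$ is connected, and is larger than a single trivalent vertex, so (c) holds automatically.

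Let $P$ be the complement of $S$, and close it up in $G^-$. By Lemma~\ref{lm:cuts}(1), conditions (a) and (b), together with the maximality of $S$, split into two independent ones. The first is that $\widehat P$ has no forbidden cuts. The second is that $G/P$ is $3$-edge-connected, or lies in one of certain bubble strata of $x$. Both spaces are concentrated by induction: the first with $f$ strict if it is a loop, and the second with $x$ strict.

\vspace{5pt}

\nin {\bf Case 2.} We have $G^-\in B(L'^-)$. Then (a) and (b) hold automatically. If $w$ is frozen or trivalent, this stratum is empty or equal to $B(L'^-)$. Suppressing $w$ creates at most one loop, which we declare strict.

Otherwise $L'^-$ has no strict loop. The fiber is $T_w$, with the marked legs removed, and with the legs of $x$ removed over the bubbles of $x$ on $Z$. A leg always remains, since at most two legs are marked, and an inner bubble at $w$ requires four legs besides $x$ and $\bar x$. The vectors $\delta_h$, for ordinary loops $h\neq\ell$ at $w$, span a constant subsheaf of the sheaf of groups $\Hc^1$. Each $\kk\delta_h$ is concentrated by induction, with $h$ strict and $x$ exempt. The flips act trivially on the stalks of the quotient, which is constant on the $3$-edge-connected locus and on each bubble stratum of $x$. So the quotient is concentrated by induction, with $x$ strict. \qed

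\subsection{Diagrams and frames} $\,$

\nin Let $\cd(V)$ denote the $\Gamma$-coinvariants of the top cohomology of $V$; these may be identified with the invariants. We set $\ca(L):=\cd(W(L))$, and likewise for $L^A$.

We use the standard description of the top cohomology, see \cite{CoV,RW}. It is spanned by {\it diagrams}: these are the maximal cells in $V$, with cyclic orders at the vertices of the trees. The relations are antisymmetry, and the Jacobi relations for the cells of codimension one in $V$, in which terms outside of $V$ are omitted. A flip acts as minus the exchange of the two labels. Modulo antisymmetry and all Jacobi relations, the trees at $v$ span the space of words which use each letter once, a tree being the product of the Lie monomials of its branches.

For one stratum \eqref{eq:strata} in each $\Gamma$-orbit, choose diagrams forming a basis of $\cd(Y)$, and call them {\it frames}. A frame has $p$ {\it holes}, which can be filled with diagrams from $W_1,\dots,W_p$. The strata of $L^A$ with an anchored window have the same outer factors as the strata of $L$ with $A$ inside a window, and we use the same frames for both.

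\begin{prop} \label{prop:nf}
For an unlooped host $L$, let $V$ be $W(L)$ or $W(L^A)$. For a looped host $L$, let $V$ be the open subset of $W^\circ(L)$ or of $W^\circ(L^A)$ where there is a window. Then $V$ is concentrated, and filling the holes gives an isomorphism
\[\bigoplus_{\text{\rm frames}}\cd(W_1)\otimes\dots\otimes\cd(W_p)\cong\cd(V).\]
Furthermore, a diagram with a given window is a linear combination of filled frames, each of which contains that window, unchanged, inside a hole.
\end{prop}

\pr The first two claims follow from Lemmas~\ref{lm:thick} and~\ref{lm:outer}. For the last one, keep the contents of the maximal windows fixed, and express the outer part through frames and through diagrams outside of $Y$. After filling, each of the latter is zero, or has more letters in windows. We repeat until the process stops. \qed

\section{Removing small branches} \label{sect:5}

\subsection{The filtration by heavy segments} $\,$

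\nin A {\it segment} is an unanchored saturated run whose set of letters is not $\{x,\bar x\}$. Every segment, other than the run of all branches, is a window.

In a nonzero diagram no branch is saturated, since its root edge would be a bridge. If two branches together form a saturated set, then their root edges form a forbidden cut, unless they are the two letters of a loop. Two adjacent branches $h$, $\bar h$ of an ordinary loop give zero, since $h\bar h=-\bar hh$ in the coinvariants, while $[h,\bar h]$ has a bridge. We conclude that {\it every segment of a nonzero diagram has at least three branches}. In particular, one of them avoids $x$ and $\bar x$.

Choose representatives $A_1,\dots,A_m$ for the $\Gamma$-orbits of sets of letters which are nonempty, not saturated, and disjoint from $\{x,\bar x\}$, so that $|A_1|\leq\dots\leq|A_m|$. A branch has {\it type} $k$ if it lies in the orbit of $A_k$. Let $\bar A_k$ be the smallest saturated set containing $A_k$.

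\begin{df}
A segment is {\bf $k$-heavy} if none of its branches has a type smaller than $k$. For a host $L$, we let $F^k(L)\subseteq\ca(L)$ be spanned by the diagrams with a $k$-heavy segment. The subspace of $\ca(L^{A_k})$ spanned by such diagrams is denoted by $J$.
\end{df}

We have $F^{m+1}=0$. Also $F^k(L)=F^{k+1}(L)$, unless $\bar A_k$ is a saturated set of $L$.

Two branches of the same type are disjoint and are exchanged by flips, so their union is saturated. In a nonzero diagram they are therefore the two letters of an ordinary loop. Moving one of them next to the other produces zero, plus commutator terms, in which it has merged into a larger branch. Consequently, $F^k/F^{k+1}$ is spanned by diagrams having a $k$-heavy segment with {\it exactly one} branch of type $k$.

We now define operators which remove a branch. Fix $c\in A_k$, and let $\pi$ be the linear map from words in $A_k$ to Lie elements given by
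\[\pi(a_1\cdots a_r)=\begin{cases}[a_1,[\dots,[a_{r-1},a_r]\dots]],&\text{if $c$ occurs in $a_r$,}\\0,&\text{otherwise.}\end{cases}\]
This variant of the Dynkin map is defined for letters $a_i$, and the same formula then holds for Lie monomials $a_i$. Send a word $u$ to $\pi(u')\otimes u''$, where $u'$ is the subword on $A_k$, and $u''$ is the complementary subword. A diagram goes to zero, unless $A_k$ is a union of branches. If it is, these branches are removed from $Z$, and $\pi$ joins them into one tree, which we attach to $e$. Forbidden cuts disjoint from $Z$ survive this operation. Summing over all $\Gamma$-translates of the argument, and dividing by the order of the stabilizer of $A_k$, we obtain
\[\partial_k:\ca(L)\to\ca(L^{A_k}).\]

For a looped host $L$, let $N_k:\ca(L)\to\ca(L)$ be $\partial_k$, followed by reinserting the removed tree as the first branch. We set $N_k=0$ if $A_k$ is not a set of letters of $L$. These operators have the following properties.
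\begin{enumerate}
\item[(i)] Let a diagram have a $k$-heavy segment, and let $i\leq k$. If the segment is disjoint from $\bar A_i$, it survives in all terms of $\partial_i$. If it meets $\bar A_i$, then $\partial_i$ gives zero, unless $i=k$ and the segment has a branch of type $k$. If there is exactly one such branch, then $\partial_k$ just removes it.
\item[(ii)] If $\bar A_i\cap\bar A_k=\emptyset$, then $\partial_i\partial_k=\partial_k\partial_i$.
\item[(iii)] The image of $(1-N_k)\cdots(1-N_1)$ lies in the span of the diagrams without branches of types $1,\dots,k$.
\end{enumerate}
For (i), note that a translate of $A_i$ which is a union of branches and meets the segment contains one of its branches, and that branch has type at most $i$. Property (ii) is clear on words. For (iii), by induction it is enough to apply $1-N_k$ to a diagram with no branch of smaller type, and at most one of type $k$. If there is none, $N_k$ gives zero. If there is one, $N_k$ moves it to the front, and the difference consists of commutator terms.

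By (i), $\partial_k$ maps $F^{k+1}$ to $J$.

\begin{prop} \label{prop:inj}
For every host $L$ having $\bar A_k$ as a saturated set, the map
\[\partial_k:F^k(L)/F^{k+1}(L)\to\ca(L^{A_k})/J\]
is injective.
\end{prop}

\pr We use induction on the number of letters at $v$.

\vspace{5pt}

\nin {\bf Case 1.} The host is unlooped. By Proposition~\ref{prop:nf}, each of $F^k$, $F^{k+1}$ and $J$ is spanned by the filled frames in which the content of some hole lies in the corresponding subspace. Hence
\begin{equation} \label{eq:gr}
F^k/F^{k+1}=\bigoplus(F^k/F^{k+1})(K_{M_1})\otimes\bigotimes_{i\geq2}(\ca/F^k)(K_{M_i}),
\end{equation}
where the sum is over the frames with a hole containing $\bar A_k$, numbered first. The space $\ca(L^{A_k})/J$ has a direct summand for each of these frames, with the first factor replaced by $\ca(K_{M_1}^{A_k})/J$. For the exceptional window in \eqref{eq:strata} it is replaced by a subspace. That subspace contains the image of $\partial_k$, because in a diagram with exactly one branch of type $k$ the letter $e$ is not a branch. By (i), $\partial_k$ acts on the first factor only, where it is injective by induction.

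\vspace{5pt}

\nin {\bf Case 2.} The host is looped. Let $\xi\in F^k$, and assume $\partial_k\xi\in J$. Then $N_k\xi\in F^{k+1}$. Take $i<k$ with $A_i$ a set of letters of $L$. By (i), we have $\partial_i\xi\in F^k(L^{A_i})$, where $L^{A_i}$ is regarded as an unlooped host.

We claim that $\partial_i\xi\in F^{k+1}(L^{A_i})$. If $\bar A_i$ meets $\bar A_k$, the two subspaces coincide. Otherwise $\partial_k\partial_i\xi=\partial_i\partial_k\xi\in J$, and we use induction. Thus $N_i\xi\in F^{k+1}$ for all $i\leq k$. Since these $N_i$ preserve $F^{k+1}$, we get
\[\xi\equiv(1-N_k)\cdots(1-N_1)\xi\pmod{F^{k+1}}.\]
By (iii), the right hand side lies in $F^{k+1}$, the run of all branches being a $(k+1)$-heavy segment. \qed

\subsection{The concatenation algebra} $\,$

\nin Concatenation of words turns $\ca:=\kk\oplus\bigoplus_M\ca(K_M)$ into an algebra, with augmentation ideal $\ca^+$, in which the $F^k$ are ideals. Here everything is graded by sets of lobes, and products, monomials and tensor products are formed for disjoint sets only. As usual, a graded submodule of a free module over a free algebra is free, because $\kk$ has a free resolution of length one.

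\begin{prop} \label{prop:free}
The algebra $\ca$ is free. Its generators can be chosen and assigned levels $0,\dots,m$, so that $F^k$ is spanned by the monomials containing a generator of level at least $k$.
\end{prop}

\pr The quotient $\ca/F^1$ is $\kk$, or is free on the word $x\bar x$, which gets level $0$. Assume that $\ca/F^k$ is free on the generators of level less than $k$, and let $R$ be its part graded by sets disjoint from $\bar A_k$. Then $\Phi:=F^k/F^{k+1}$ is an $R$-bimodule, graded by sets containing $\bar A_k$. It suffices to show that it is a free bimodule, since lifts of its generators then serve as the generators of level $k$.

By Proposition~\ref{prop:inj}, $\Phi$ is a sub-bimodule of $\ce:=\bigoplus_M\ca(K_M^{A_k})/J$. The bimodule $\ce$ is free. To see this, apply Proposition~\ref{prop:nf} to $K_M^{A_k}$ as an unlooped host. The outer factor does not depend on the presence of windows at the two ends, and the contents of these windows give a free factor $R$ on either side.

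Next, $\ce/\Phi$ is a free right $R$-module, by the argument familiar from Hopf modules, cf.\ \cite{LS}. For a saturated set $M$ disjoint from $\bar A_k$, let $\Delta_M$ send a word to $u'\otimes u''$, where $u''$ is the subword on $M$, and $u'$ is the complementary one. On a diagram, $\Delta_M$ gives zero, or else separates the branches making up $M$ from the others. A forbidden cut disjoint from $Z$, or a $k$-heavy segment, yields one in one of the two factors, and a heavy segment containing $\bar A_k$ yields one in the first factor. Since $\Delta_M$ commutes with $\partial_k$, we get a map $\ce\to\ce\otimes R$ which sends $\Phi$ to $\Phi\otimes R$.

Let homogeneous elements $b_j$ lift a basis of $\ce/(\Phi+\ce R^+)$. Suppose that $\sum b_jr_j\in\Phi$ is a homogeneous relation, in which not all $r_j$ vanish; then all $r_j$ lie in $R^+$. Let $M$ be minimal among the degrees of the nonzero $r_j$. Apply $\Delta_M$, and reduce the first factor modulo $\Phi+\ce R^+$. We obtain $\sum b_j\otimes r_j=0$, where the sum is over the $r_j$ of degree $M$. This is a contradiction.

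It follows that $\Phi$ is a direct summand of $\ce$ as a right module. So $\Phi$ is right free, and $\Phi/\Phi R^+$ embeds into the free left module $\ce/\ce R^+$. Hence $\Phi/\Phi R^+$ is left free, and lifts of its basis generate $\Phi$ freely as a bimodule. \qed

\begin{crl} \label{crl:circ}
The spaces $W^\circ(K_M)$ are concentrated, and $\cd(W^\circ(K_M))$ is the part of $\ca^+/(\ca^+)^2$ of degree $M$.
\end{crl}

\pr The second claim is clear, and for the first we use induction on $M$. The open set $W(K_M)\sm W^\circ(K_M)$ is stratified by products of at least two smaller spaces $W^\circ$. So it is concentrated, and its top cohomology is filtered by tensor products of indecomposables. This top cohomology maps onto the part of $(\ca^+)^2$ of degree $M$, and by Proposition~\ref{prop:free} the dimensions agree. The map is therefore injective, and we conclude by Lemma~\ref{lm:thick} and the long exact sequence. \qed

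\subsection{The end of the induction} $\,$

\begin{prop} \label{prop:strict}
For $j<d(K)$, the flip of $\ell$ has no eigenvalue $-1$ on $\Hc^j(B(K))^\Gamma$.
\end{prop}

\pr The space $B(K)$ is the subset of $W^\circ(K)$ without windows. Set $\ci:=\cd(W^\circ(K)\sm B(K))$. By Proposition~\ref{prop:nf} and Corollary~\ref{crl:circ}, we need to show that $\ci\to\cd(W^\circ(K))$ is injective on the $(-1)$-eigenspace.

Filter $\ci$ by heavy segments, so that $\ci=F^1\ci$ and $F^{m+1}\ci=0$. Assume that $\nu\neq0$ lies in that eigenspace and in the kernel, and take $k$ with $\nu\in F^k\ci\sm F^{k+1}\ci$. Let $\ci'$ be the top cohomology $\cd$ of the subset of $W^\circ(K^{A_k})$ where there is a window. Again, $J$ denotes the span of the diagrams with a $k$-heavy segment.

Proposition~\ref{prop:nf} gives the decomposition \eqref{eq:gr} for $\ci$, and the corresponding one for $\ci'/J$. By Proposition~\ref{prop:inj}, removing the branch of type $k$ defines an injection
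\[\partial:F^k\ci/F^{k+1}\ci\to\ci'/J.\]
The flip of $\ell$ reverses the order of the $r$ branches, and multiplies by $-(-1)^r$. Since $\partial$ lowers $r$ by one, it anticommutes with the flip. So $\partial\nu$ is nonzero and flip-invariant. By the last claim of Lemma~\ref{lm:outer}, the map $\ci'\to\cd(W^\circ(K^{A_k}))$ is injective on flip-invariants. It maps $J$ onto $J$, so the image of $\partial\nu$ in $\cd(W^\circ(K^{A_k}))/J$ is nonzero.

On the other hand, lift $\nu$ to $\tilde\nu\in F^k(K)$. Since $\nu$ is in the kernel, we have $\tilde\nu\in(\ca^+)^2$. By Proposition~\ref{prop:free}, and in the notation of its proof, the class of $\tilde\nu$ in $\Phi$ lies in $R^+\Phi+\Phi R^+$. Hence, modulo $J$, the element $\partial_k\tilde\nu$ is a combination of diagrams with an unanchored window at an end. These vanish in $\cd(W^\circ(K^{A_k}))$, which is a contradiction. \qed

\vspace{5pt}

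\nin {\bf Proof of Theorem~\ref{thm:main}.} Assume first that there is no exempt loop. If there is no strict loop either, use Proposition~\ref{prop:ord}. If there is one, decompose the cohomology under its flip, and use Proposition~\ref{prop:ord} for the eigenvalue $1$, and Proposition~\ref{prop:strict} for the eigenvalue $-1$.

If there is an exempt loop $x$ but no strict loop, then $B(K)$ is the union of bubble strata and of the space $B$ for the decoration in which $x$ is strict. All of these are concentrated. Finally, if both $\ell$ and $x$ are present, we decompose under the flip of $\ell$ once more. The eigenvalue $1$ is covered by the case just settled, and the eigenvalue $-1$ by Proposition~\ref{prop:strict}. \qed

\section{The forested graph complex and the moduli space} \label{sect:6}

\subsection{Concentration in excess zero} $\,$

\begin{thm} \label{thm:gvw}
For every $n\geq2$, the rational homology of $(\FG^{3e}(n,0),d_c)$ is concentrated in excess $0$.
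\end{thm}

\pr The differential $d_c$ does not change the graph $K=G/F$, which is $3$-edge-connected whenever $G$ is. Regard all vertices of $K$ as non-frozen, and all loops as ordinary. A pair $(G,F)$ with an identification $G/F\cong K$ is a cell of $B(K)$, of dimension $|F|$ and excess $d(K)-|F|$. An ordering of $F$ orients the cell, and $d_c$ is the cellular boundary. Hence the complex is the direct sum, over all $K$, of the ${\rm Aut}(K)$-coinvariants of the cellular Borel--Moore chain complexes of $B(K)$. The homology of a summand is dual to $\Hc^*(B(K);{\mathbb Q})^{{\rm Aut}(K)}$. Since $\Gamma(K)\subseteq{\rm Aut}(K)$, Theorem~\ref{thm:main} shows that this vanishes below degree $d(K)$. \qed

\vspace{5pt}

In particular, $(\FG^{3e}(n,0),d_u+d_c)$ is quasi-isomorphic to the kernel of $d_c$ on trivalent graphs, with the differential $d_u$. The entries for $\FG^{3e}(8,0)$ which are stated in \cite{GVW} subject to Conjecture 8 no longer require that assumption.

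\begin{crl} $\,$

\nin (1) For $n\geq 2$, the moduli space of $3$-edge-connected metric graphs of rank $n$ has rational local homology only in degree $3n-3$.

\nin (2) If a $3$-edge-connected graph has at most one loop, then the simplicial complex of its $3$-edge-connected blow-ups is Cohen--Macaulay over $\kk$.
\end{crl}

\pr Near a metric graph of type $K$, the moduli space is modeled on the quotient of $\rr^{E(K)}\times B(K)$ by the group of isometries. This group contains the flips, which act trivially on $\rr^{E(K)}$. Since $|E(K)|+d(K)=3n-3$, we get (1).

For (2), declare the loop strict, so that $\Gamma$ is trivial. The space $B(K)$ is the open cone over the complex in question, and the links of its simplices are the complexes of the blow-ups of $K$, which again have at most one loop. \qed

\subsection{The rose with three petals} $\,$

\nin The flips cannot be omitted from Theorem~\ref{thm:main}. Consider the simplicial complex of $3$-edge-connected blow-ups of $R_3$. Its vertices are the $12$ splits of a pair of legs from different loops, and the $4$ splits into triples which separate the legs of every loop. There are $24$ edges joining two pairs, and $24$ joining a pair to a triple. There are $8$ triangles made of three pairs, and $24$ made of a triple and two pairs. The reduced Euler characteristic is $-1+16-48+32=-1$, so this $2$-dimensional complex has nonzero first homology.

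\section{Conclusion and open questions}

Theorem~\ref{thm:gvw} settles the conjecture as it is stated in \cite{GVW}, for graphs without hairs and for the sign convention which computes homology with trivial coefficients. In the convention twisted by the determinant, every flip acts with the opposite sign, and Theorem~\ref{thm:main} applies only to the summands with at most one loop. It would be interesting to describe the cohomology of $B(K)$ for all characters of the group of flips.

We have inverted $2$ throughout. We do not know whether, for a graph without loops, the complex of $3$-edge-connected blow-ups is homotopy equivalent to a wedge of spheres, or is even shellable.

\end{document}
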